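# Optimal sub- and super-radiance over macroscopic distances in arbitrary causal media

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lens with negative refraction or an open waveguide makes distant atoms sub- and super-radiant, up to an error of first order in their distance $L$. We determine the smallest error that any passive structure can achieve. If the super-radiant state of two atoms has mean lifetime $1/(2\Gamma)$, causality forces the sub-radiant state to have a nonstationary part of at least $\frac15\tanh^2(3\pi\Gamma L/5c)$. For $N$ atoms at arbitrary positions and any singly excited sub-radiant state with real amplitudes, the minimum near the ideal Dicke limit is $(9\pi^2/125)N(\Gamma D/c)^2$. Here $D$ is the optimal-transport distance between the positive and the negative amplitudes. An explicit resonator network attains this value asymptotically. At a tolerated error $\epsilon$ the range of the effect thus grows from order $\epsilon c/\Gamma$ to order $\sqrt\epsilon\,c/\Gamma$ and cannot grow further.

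---

In free space, pronounced sub- and super-radiance of two atoms [1] requires a distance below the transition wavelength $\lambda$. Kästel and Fleischhauer [2] found that a Veselago-Pendry lens [3] lifts this restriction. From the dispersion of the lens they estimated that the effect survives while the travel time $\tau=L/c$ is short compared with the radiative lifetime. The prediction is sensitive to absorption [4], and other lenses have been studied since [5]. Retardation is best understood in a lossless waveguide. There the sub-radiant state becomes a bound state with photonic part $\gamma\tau/(2+\gamma\tau)$, where $\gamma$ is the single-atom decay rate [6]. Recent work extends this to chains of atoms and to many excitations [7,8]. These results, like the cooperation length of Arecchi and Courtens [9], concern particular structures, while the general bounds of photonics [10] address quantities such as the local density of states. How far can sub- and super-radiance reach if the structure may be chosen freely?

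We answer this question to leading order in the error. If the super-radiant state of $N$ atoms has mean lifetime $1/(N\Gamma)$, the smallest possible nonstationary part of a sub-radiant state is

$$
\epsilon_{\min}\simeq\frac{9\pi^2}{125}\,N\left(\frac{\Gamma D}{c}\right)^2 . \tag{1}
$$

The length $D$, defined below, depends on the state and on the positions of the atoms. For two atoms $D=L/\sqrt2$. We prove that no causal medium does better and construct a structure that reaches Eq. (1). Both the lens and the open waveguide miss it by a full power of $\Gamma\tau$. Dark states in resonators are well known [11], and an error quadratic in the ratio of travel time to operation time has been found for excitation exchange in a closed link [12]. What is new here is the bound for all media, its dependence on geometry, and the structure that saturates it.

Consider $N$ two-level atoms with mutual distances $r_{jk}=c\tau_{jk}$, the largest being $L=c\tau$. Their environment is linear, passive and time independent. It may be absorbing, dispersive or nonreciprocal. Let $|j\rangle$ be the state with atom $j$ excited and everything else in the ground state. Let $U(t)=e^{-iHt}$ be the evolution of atoms and field in the rotating-wave approximation, with $\hbar=1$. No Markov approximation is made. The atomic block of $U$ has the Laplace transform

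$$
\hat U(z)=[z+K(z)]^{-1}, \tag{2}
$$

where the memory kernel $K_{jk}$ is given by the retarded Green tensor between the two atoms. As usual in the theory of retarded decay [8,13], frequency integrals are extended over the whole real axis. The kernel then vanishes for times below $\tau_{jk}$. Iterating the equation of motion and using the triangle inequality gives

$$
\langle j|U(t)|k\rangle=0\qquad\text{for } j\ne k,\quad |t|\le\tau_{jk}. \tag{3}
$$

Our general bounds use only unitarity and Eq. (3). For two atoms we later remove the approximations behind Eq. (3).

In the ideal Dicke model the bright state $|s\rangle=N^{-1/2}\sum_j|j\rangle$ decays at the rate $N\Gamma$. All dark states $|u\rangle=\sum_ju_j|j\rangle$, with $\sum_ju_j=0$, are stationary at a common frequency. We measure $H$ from this frequency and write $P$ for the projector onto the kernel of $H$. In a general environment we define $\Gamma$ through the mean lifetime of the bright state,

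$$
T=\int_0^\infty|A(t)|^2dt=\frac1{N\Gamma},\qquad A(t)=\langle s|U(t)|s\rangle . \tag{4}
$$

For perfect Markovian super-radiance, $\Gamma$ is the rate $\Gamma_{11}$ of Ref. [2]. If $T$ is finite, Plancherel's theorem shows that $|s\rangle$ has a spectral density $p(\nu)$ with $T=\pi\int p^2d\nu$.

The error of a normalized dark state is its nonstationary part,

$$
\epsilon(u)=1-\langle u|P|u\rangle . \tag{5}
$$

Its maximum over all dark states is called $\bar\epsilon$, and the ideal Dicke limit is $\bar\epsilon\to0$. For real amplitudes we define

$$
D(u)=\min_f\sum_{j<k}|f_{jk}|\,r_{jk}=c\,\max_\phi\sum_ju_j\phi_j . \tag{6}
$$

The minimum runs over flows $f_{jk}=-f_{kj}$ with $\sum_kf_{jk}=u_j$. The maximum runs over times $\phi_j$ with $|\phi_j-\phi_k|\le\tau_{jk}$. Their equality is the Kantorovich-Rubinstein duality [14]. Thus $D$ is the least cost of carrying the positive amplitudes to the negative ones.

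We begin with two atoms, whose only dark state is $|a\rangle=(|1\rangle-|2\rangle)/\sqrt2$. By Eq. (3), $\langle s|U(t)|s\rangle=\langle a|U(t)|a\rangle$ for $|t|\le\tau$. The two amplitudes are therefore continuations of one positive definite function, in the sense of Krein [15]. Call $F(\nu)$ admissible if it is nonnegative, has $F(0)=1$, and is the Fourier transform of a finite measure on $[-\tau,\tau]$. Writing $\langle F\rangle_s=\langle s|F(H)|s\rangle$, we have for every admissible $F$

$$
\langle F\rangle_s=\langle F\rangle_a\ge1-\epsilon . \tag{7}
$$

This relation shows why the lens has a first-order error. Suppose that $|A(t)|\le e^{-\beta t}$ up to a time $t_0\le\tau$. On $[0,t_0]$ take the probability measure

$$
d\rho=\frac{\delta(t)+\delta(t-t_0)+\beta}{2+\beta t_0}\,dt ,
$$

which is known from the estimation of the mean of a Markov process [16]. Direct integration gives $\int e^{-\beta|t-t'|}d\rho(t')=2/(2+\beta t_0)$ for every $t\in[0,t_0]$. The function $F=|\int e^{-i\nu t}d\rho|^2$ is admissible, and $\langle F\rangle_s=\iint A(t-t')\,d\rho\,d\rho$. Hence

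$$
\epsilon\ge\frac{\beta t_0}{2+\beta t_0}. \tag{8}
$$

Atoms at the symmetric foci of a slab of thickness $d=L/2$ decay at the free-space rate $\Gamma_0$ until the first reflection returns, at $t_0=\tau/2$. Therefore $\epsilon\ge\Gamma_0\tau/(8+\Gamma_0\tau)$ for every causal slab material. Likewise, exactly exponential super-radiance implies $\epsilon\ge\Gamma\tau/(2+\Gamma\tau)$ in any structure. A smaller error requires a decay that starts slowly.

To cover every decay law we use the square of van der Maas' antenna pattern [17],

$$
F(\nu)=\frac{\cos^2\!\big(\tfrac\tau2\sqrt{\nu^2-w^2}\big)}{\cosh^2(w\tau/2)},\qquad w>0 . \tag{9}
$$

The difference $\cos(\frac\tau2\sqrt{\nu^2-w^2})-\cos(\nu\tau/2)$ is entire, of exponential type at most $\tau/2$, and $O(1/\nu)$ on the real axis. By the Paley-Wiener theorem it is the Fourier transform of a square-integrable function on $[-\tau/2,\tau/2]$. So $F$ is admissible.

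Put $x=w\tau/2$. For $|\nu|\ge w$ we have $1-F\ge\tanh^2x$. For $|\nu|<w$ let $q^2=1-\nu^2/w^2$. Then $1-F=(\sinh^2x-\sinh^2qx)/\cosh^2x$, and $\sinh qx\le q\sinh x$ by convexity. In both cases

$$
1-F(\nu)\ge\tanh^2(w\tau/2)\,Q(\nu),\qquad Q(\nu)=\min(1,\nu^2/w^2). \tag{10}
$$

Since $\int(1-Q)^2d\nu=16w/15$, the Cauchy-Schwarz inequality gives

$$
\langle Q\rangle_s\ge1-\sqrt{\frac{16\,wT}{15\pi}}=\frac15\qquad\text{for}\quad w=\frac{3\pi}{5T}. \tag{11}
$$

This holds for any $N$. It is a truncated form of the lifetime-energy uncertainty relation of Gislason, Sabelli and Wood [18], with equality for the parabolic line $p_*=3(1-Q)/(4w)$. Combining Eqs. (7), (10) and (11), we obtain for two atoms at any distance in any causal medium

$$
\boxed{\;\epsilon\ \ge\ \frac15\tanh^2\frac{3\pi\Gamma\tau}{5}\;} \tag{12}
$$

For $\Gamma\tau\ll1$ the right side equals Eq. (1) to leading order. At large distances, the choice $F=[\sin(\nu\tau/2)/(\nu\tau/2)]^2$ and the Cauchy-Schwarz inequality give $1-\epsilon\le\sqrt{2/(3\Gamma\tau)}$, so sub-radiance disappears altogether.

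For $N$ atoms we need a different argument, which assigns each atom its own time. Choose $\phi_j$ with $|\phi_j-\phi_k|\le\tau_{jk}$. By Eq. (3) the vectors $U(\phi_j)|j\rangle$ are orthonormal, and so are the vectors $U(-\phi_j)|j\rangle$. Both states $|\psi_\pm\rangle=\sum_ju_jU(\pm\phi_j)|j\rangle$ therefore have unit norm. Since $PU=P$, they have the same stationary part $P|u\rangle$, and each has a nonstationary part of norm $\sqrt{\epsilon(u)}$. Taking their difference yields

$$
\Big\|\sum_ju_j\sin(H\phi_j)|j\rangle\Big\|\le\sqrt{\epsilon(u)} . \tag{13}
$$

We first use Eq. (13) to show that the bright line has little weight at high frequencies. Apply it to $(|j\rangle-|k\rangle)/\sqrt2$ for a pair at distance $L$, with $\phi_j=-\phi_k=t/2$ and $0\le t\le\tau$. This gives $\|\sin(Ht/2)(|j\rangle+|k\rangle)/\sqrt2\|\le\sqrt{\bar\epsilon}$. Now $(|j\rangle+|k\rangle)/\sqrt2=\sqrt{2/N}\,|s\rangle+|v\rangle$, where $|v\rangle$ is dark and has norm at most one. Since $\|\sin(Ht/2)v\|\le\|(1-P)v\|\le\sqrt{\bar\epsilon}$, we find $\langle\sin^2(\nu t/2)\rangle_s\le2N\bar\epsilon$. Averaging over $t$ gives

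$$
\Big\langle1-\frac{\sin\nu\tau}{\nu\tau}\Big\rangle_s\le4N\bar\epsilon .
$$

For $0<x_0\le1$ and $|x|\ge x_0$ one has $1-(\sin x)/x\ge x_0^2/7$. The weight $m$ of $|s\rangle$ outside the window $|\nu|\tau\le\bar\epsilon^{1/4}$ thus obeys

$$
m\le28N\sqrt{\bar\epsilon}. \tag{14}
$$

Next let $\phi$ be a maximizer in Eq. (6). Since $\sum_ju_j=0$, we may add a constant so that $|\phi_j|\le\tau/2$. With $w$ as in Eq. (11), let $g(\nu)=\min(|\nu|,w)/\nu$ inside the window and $g=0$ outside. Because $|g|\le1$, Eq. (13) remains valid when $g(H)$ is applied to the vector on its left side. We replace each sine by its argument, using

$$
\big|g(\nu)\,[\sin\nu\phi_j-\nu\phi_j]\big|\le\frac{w\tau\sqrt{\bar\epsilon}}{48},\qquad \sum_j|u_j|\le\sqrt N .
$$

What remains is $g(H)H$ acting on

$$
\sum_ju_j\phi_j|j\rangle=\frac{D}{c\sqrt N}\,|s\rangle+|v'\rangle ,
$$

where $|v'\rangle$ is dark and has norm at most $\tau/2$. The dark part contributes a vector of norm at most $w\tau\sqrt{\bar\epsilon}/2$. For the bright part, Eq. (11) gives $\|g(H)Hs\|^2\ge w^2(\frac15-m)$ and hence $\|g(H)Hs\|\ge w(1-5m)/\sqrt5$. Collecting the terms,

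$$
\boxed{\;\sqrt{\epsilon(u)}\ge\frac{3\pi N\Gamma}{5c}\left[\frac{D}{\sqrt{5N}}\big(1-140N\sqrt{\bar\epsilon}\big)-\Big(\frac12+\frac{\sqrt N}{48}\Big)L\sqrt{\bar\epsilon}\right]\;} \tag{15}
$$

Thus Eq. (1) is a lower bound up to a relative correction $O(\sqrt{\bar\epsilon})$, whose constant depends only on $N$ and $L/D$.

We now construct a structure that reaches this bound. Connect each pair $e=(j,k)$ of atoms by a straight lossless transmission line with wave speed $c$ and characteristic admittance $a_e>0$. Each line is lengthened by less than $\lambda$ so that it holds a whole number of wavelengths. Delays of one optical period are neglected, as elsewhere in the rotating-wave model. At each atom, add an output port of admittance $y(z)$.

An atom feeds a current proportional to its amplitude into its junction and is driven by the junction voltage. The kernel is therefore proportional to the inverse admittance matrix,

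$$
K=\gamma\,\mathcal Y^{-1},\qquad
\mathcal Y=y\,\mathbb 1+\sum_ea_e\Big[\tanh\frac{z\tau_e}2\,|e_+\rangle\langle e_+|+\coth\frac{z\tau_e}2\,|e_-\rangle\langle e_-|\Big]. \tag{16}
$$

Here $|e_\pm\rangle=(|j\rangle\pm|k\rangle)/\sqrt2$, and $\gamma$ is the decay rate of an atom in an infinite line of unit admittance.

Let $f$ be an optimal flow in Eq. (6). As in the design of optimal conductors [19], we let the admittances follow the flow. For a rate $\sigma>0$ and a small $\eta>0$ put

$$
a_e=|f_e|+\eta,\qquad C=\sum_ea_e\tau_e,\qquad\gamma=\frac{\sigma^2C}{N},\qquad y(z)=\frac CN\,Y(z). \tag{17}
$$

The function $Y$ is analytic for $\mathrm{Re}\,z>0$, bounded and continuous up to the imaginary axis, and obeys $\mathrm{Re}\,Y\ge\kappa>0$. The ports are then passive and causal.

We keep $\sigma$, $Y$, $\eta$ and the shape of the arrangement fixed and let $\sigma\tau\to0$. The graph Laplacian $\Lambda=\sum_e(2a_e/\tau_e)|e_-\rangle\langle e_-|$ annihilates $|s\rangle$. On the dark subspace, denoted $\perp$, it is invertible, with $\gamma\Lambda^{-1}=O(\tau^2)$. For bounded $z$ in the closed right half plane, expanding Eq. (16) gives

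$$
\frac{\mathcal Y}{\gamma}=\frac{\Lambda}{\gamma z}+\frac{Y\,\mathbb 1+R}{\sigma^2},
$$

where the matrix $R$ is $O(z)$ uniformly in $\tau$ and $\langle s|R|s\rangle=z+O(\tau^2)$. Block inversion yields

$$
K_{ss}=\frac{\sigma^2}{z+Y}+O(\tau^2),\qquad K_{s\perp},K_{\perp s}=O(z^2\tau^2),\qquad K_{\perp\perp}=z\gamma\Lambda^{-1}+O(z^2\tau^4). \tag{18}
$$

For a dark state it follows that

$$
\langle u|P|u\rangle=\lim_{z\to0^+}z\langle u|\hat U(z)|u\rangle=\langle u|(1+\gamma\Lambda^{-1})^{-1}|u\rangle .
$$

Hence $\bar\epsilon=O(\tau^2)$ and $\epsilon(u)\le\gamma\langle u|\xi\rangle$, where $\xi=\Lambda^{-1}u$. By the Cauchy-Schwarz inequality,

$$
\langle u|\xi\rangle=\sum_{j<k}f_{jk}(\xi_j-\xi_k)\le\Big(\sum_e\frac{f_e^2\tau_e}{a_e}\Big)^{1/2}\langle\xi|\Lambda|\xi\rangle^{1/2}.
$$

Since $\langle\xi|\Lambda|\xi\rangle=\langle u|\xi\rangle$ and $a_e\ge|f_e|$, we get $\langle u|\xi\rangle\le D/c$. With $C=D/c+\eta\sum_e\tau_e$ this gives

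$$
\epsilon(u)\le\frac{\sigma^2D^2}{Nc^2}\,[1+O(\eta)]=(\sigma T)^2\,N\Big(\frac{\Gamma D}c\Big)^2[1+O(\eta)] . \tag{19}
$$

It remains to compute and minimize $\sigma T$. By Eq. (18), $1/\hat A$ converges uniformly on bounded sets to $z+\sigma^2/(z+Y)$, whose real part is bounded away from zero there. The Hermitian part of $\mathcal Y$ is at least $\mathrm{Re}\,y$, so $\|K\|\le\sigma^2/\kappa$. Thus $|\hat A|\le2/|z|$ for $|z|\ge2\sigma^2/\kappa$, whatever the value of $\tau$. Plancherel's theorem and dominated convergence give

$$
T\to\frac1{2\pi}\int\Big|\,i\nu+\frac{\sigma^2}{i\nu+Y(i\nu)}\Big|^{-2}d\nu . \tag{20}
$$

We choose the ports so that the limiting line is the parabola $p_*$, with $w^2=5\sigma^2$. Define

$$
A_*(z)=\int\frac{p_*\,d\nu}{z+i\nu},\qquad B=1-zA_*=\int\frac{\nu^2p_*\,d\nu}{z^2+\nu^2},\qquad Y=\frac{\sigma^2A_*}{B}-z+\kappa . \tag{21}
$$

Since $p_*$ is Lipschitz continuous, $A_*$ and $B$ are continuous in the closed right half plane. The function $B$ has no zero there. Its integral form shows this unless $z=i\nu$ with $|\nu|<w$. On that segment $\mathrm{Im}\,B=-\pi\nu p_*(\nu)$, and $B(0)=1$. At infinity $Y-\kappa=O(1/z)$, because $p_*$ has variance $\sigma^2$. On the imaginary axis $\mathrm{Re}\,Y-\kappa=\pi\sigma^2p_*/|B|^2\ge0$, and the minimum principle extends this inequality to the half plane. So $Y$ has all the required properties.

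With this choice,

$$
\Big(z+\frac{\sigma^2}{z+Y}\Big)^{-1}=\frac{\sigma^2A_*+\kappa B}{\sigma^2+\kappa zB}.
$$

Since $zB$ is bounded, this tends to $A_*$ in mean square on the imaginary axis as $\kappa\to0$. The limit in Eq. (20) therefore tends to $\pi\int p_*^2d\nu=3\pi/(5w)$, that is,

$$
(\sigma T)^2\to\frac{9\pi^2}{125}\approx0.71 . \tag{22}
$$

Taking first $\eta$ and $\kappa$ small, and then $\sigma\tau$ small, brings Eq. (19) within any prescribed relative accuracy of Eq. (1), with $\bar\epsilon\to0$. Together with Eq. (15), this proves Eq. (1) for every arrangement of atoms and every real dark state.

Simple ports come close to the optimum. The constant $Y=\sigma$ gives $(\sigma T)^2=1$ in Eq. (20). One damped resonator in each port, $Y=\kappa+2\sigma^2/(z+\sqrt3\,\sigma)$ with $\kappa\to0$, gives $3/4$.

For two atoms and constant $y>0$ the problem can be solved at all distances. With $a_e=1$ the network is a resonator with mirrors of amplitude reflectivity $(1-y)/(1+y)$ directly behind the atoms. The residue of $\hat U$ at $z=0$ gives $\epsilon=\gamma\tau/(2+\gamma\tau)$ for every $y$. Put $h=\tanh(z\tau/2)$ and $M=z(y+h)+\gamma$. The functions

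$$
\hat A=\frac{y+h}{M},\qquad b=\frac{\tau}{2z}-\frac h{z^2}+\frac{h^2}{zM}=\frac\tau{2z}-\frac{h\,(zy+\gamma)}{z^2M}
$$

are analytic for $\mathrm{Re}\,z\ge0$. At infinity they equal $1/z$ and $\tau/(2z)$ up to $O(z^{-2})$. Their real parts on the imaginary axis, $\gamma y/|M|^2$ and $y|h|^2/|M|^2$, therefore integrate to $\pi$ and $\pi\tau/2$. Since $|\hat A|^2=(y^2+|h|^2)/|M|^2$ there,

$$
T=\frac y{2\gamma}+\frac\tau{4y}. \tag{23}
$$

The open waveguide has $y=1$, and the best constant mirror has $y^2=\gamma\tau/2$. Eliminating $\gamma$ gives exactly

$$
\epsilon_{\rm waveguide}=\frac{\Gamma\tau}2,\qquad\epsilon_{\rm mirrors}=\frac{(\Gamma\tau)^2}{1+(\Gamma\tau)^2}. \tag{24}
$$

This shows where the gain comes from. The field of the dark state is confined between the atoms and does not see the mirrors, while the decay of the bright state is resonantly enhanced. The same $\Gamma$ is thus reached with a much weaker coupling $\gamma$. The dispersive ports of Eq. (21) lower the error by the remaining factor $0.71$.

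For two atoms and a small tolerated error, the greatest possible distance is therefore

$$
L_{\max}\simeq\frac{5\sqrt5}{3\pi}\sqrt\epsilon\;\frac c\Gamma\approx1.19\,\sqrt\epsilon\;\frac c\Gamma . \tag{25}
$$

For $\Gamma=10^7\,\mathrm s^{-1}$ and $\epsilon=10^{-4}$ this is 36 cm. The open waveguide reaches 6 mm, and the symmetric lens with $\Gamma_0=\Gamma$ at most 24 mm.

For more atoms the range depends on the state. In a long uniform chain, the state whose two halves have opposite sign has $D\approx\sqrt N L/4$, so $\epsilon_{\min}\propto(N\Gamma\tau)^2$. The state with alternating signs has $D\approx L/(2\sqrt N)$, so $\epsilon_{\min}\propto(\Gamma\tau)^2$ with no growth in $N$. A contrast between these two states was found for a waveguide in Ref. [7]. Equation (1) shows that it persists for the best possible structures.

We next examine the idealizations in the two-atom bound. Absorption may give the dark line a finite width. In that case let $\epsilon$ be the weight of $|a\rangle$ outside an interval $|\nu|\le\Delta$. Bernstein's inequality, applied to $F-\frac12$ with $F$ from Eq. (9), gives $|F''|\le\tau^2/2$ and hence $1-F\le\nu^2\tau^2/4$. Equation (12) then holds with $\epsilon+(\Delta\tau/2)^2$ on the left. For $\Delta\ll\Gamma$ the leading-order limit is unchanged.

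The rotating-wave and two-level approximations can also be dropped, as can the linearity of the medium. Let $d_1,d_2$ be dipole operators of atoms confined to regions a distance $L>\lambda/4$ apart. We assume only that the whole system is in its ground state $|0\rangle$, that the total oscillator strength is finite, and that $[d_1(t),d_2]=0$ for $|t|<\tau$. Let $S_\pm$ be the distribution of the excitation frequency $\omega\ge0$ in the states $(d_1\pm d_2)|0\rangle$. The vanishing commutator makes $\int\sin\omega t\,dS_\pm$ the same for both signs. Differentiating gives

$$
\int\cos(\omega t)\,\omega\,dS_+=\int\cos(\omega t)\,\omega\,dS_-\qquad(|t|\le\tau). \tag{26}
$$

The absorption spectra $\omega\,dS_\pm$ thus have the same total weight, which we normalize to one. Let $1-\epsilon$ be the weight of a sharp antisymmetric line at $\omega_0=2\pi c/\lambda$. Define $1/(2\Gamma)=\pi\int p^2d\omega$ from the density $p$ of the symmetric spectrum. Take $F$ from Eq. (9) with $\tau$ replaced by $\tau'=\tau-\lambda/(4c)$, and put

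$$
G(\omega)=\chi(\omega)F(\omega-\omega_0)+\chi(-\omega)F(\omega+\omega_0),\qquad\chi(\omega)=\tfrac12\Big(1+\sin\frac{\pi\omega}{2\omega_0}\Big).
$$

The function $G$ is even and its Fourier transform is supported in $[-\tau,\tau]$. By Eq. (26) it has the same average in both spectra. Moreover $G\ge0$ and $G(\omega_0)=1$. For $\omega\ge0$ we have $Q(\omega+\omega_0)\ge Q(\omega-\omega_0)$, so Eq. (10) gives $1-G\ge\tanh^2(w\tau'/2)\,Q(\omega-\omega_0)$. Equation (12) therefore holds for the exact spectra, with $L$ reduced by a quarter of a wavelength.

Some limitations remain. The optimal network assumes lossless lines and no emission into other modes, as does the ideal waveguide with which it is compared. For $N>2$ the result concerns one excitation in the rotating-wave model. The bounds and the construction agree only as $\Gamma\tau\to0$ at fixed $N$, and we have not found the exact optimum at $\Gamma\tau\sim1$. Time-dependent couplings, as used in Ref. [12], lie outside our assumptions.

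The longer range carries over to the preparation of entanglement by the absence of emission [2,11]. Start with one of the two atoms in the resonator excited. With probability $(1-\epsilon)/2$ no photon leaves the ports, and the system ends in the bound state. Its fidelity with the Bell state $|a\rangle$ is $1-\epsilon$. The infidelity is thus of second order in $\Gamma\tau$, whereas it is of first order in an open waveguide.

No such gain is possible for the dipole-dipole shift $\delta\omega$. Its largest value was left open in Ref. [2], and causality limits it in every medium. Suppose that $|s\rangle$ and $|a\rangle$ have weight at least $1-\epsilon>\frac12$ in sharp lines at $\pm\delta\omega$. Their amplitudes agree for $0\le t\le\tau$, which requires $2(1-\epsilon)|\sin(\delta\omega\,t)|\le2\epsilon$ throughout this interval. Hence

$$
|\delta\omega|\le\frac cL\arcsin\frac\epsilon{1-\epsilon}. \tag{27}
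$$

This is also sharp to leading order. Close the two-atom resonator ($y=0$) and lengthen it by $\lambda/4$, which replaces $e^{-z\tau}$ by $ie^{-z\tau}$. The kernels of $|s\rangle$ and $|a\rangle$ become

$$
\gamma\,\frac{1\pm ie^{-z\tau}}{1\mp ie^{-z\tau}}=\pm i\gamma+\gamma\tau z+O(z^2).
$$

For $\gamma\tau\ll1$ this gives $|\delta\omega|\simeq\gamma$ and $\epsilon\simeq|\delta\omega|\tau$.

To summarize, we have replaced the estimate $L\ll c/\Gamma$ by a sharp law for all causal media. Near the ideal Dicke limit, the least error of a real sub-radiant state is fixed by the super-radiant lifetime and by an optimal-transport distance, and a network built along the optimal flow attains it. For two atoms the resulting range exceeds that of the perfect lens and of the open waveguide by a factor of order $\epsilon^{-1/2}$.

---

[1] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[2] J. Kästel and M. Fleischhauer, arXiv:quant-ph/0404063; Phys. Rev. A **71**, 011804(R) (2005).

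[3] V. G. Veselago, Sov. Phys. Usp. **10**, 509 (1968); J. B. Pendry, Phys. Rev. Lett. **85**, 3966 (2000).

[4] A. Sambale, D.-G. Welsch, Ho Trung Dung, and S. Y. Buhmann, arXiv:0711.3369.

[5] J. Perczel, P. Kómár, and M. D. Lukin, arXiv:1805.11739.

[6] C. Gonzalez-Ballestero, F. J. García-Vidal, and E. Moreno, New J. Phys. **15**, 073015 (2013); P. Facchi *et al.*, Phys. Rev. A **94**, 043839 (2016); K. Sinha *et al.*, Phys. Rev. Lett. **124**, 043603 (2020).

[7] D. Mukhopadhyay and S. J. Masson, arXiv:2608.26427.

[8] F. Giovine-López, F. M. Quinteros, P. Barberis-Blostein, and P. Solano, arXiv:2612.08708.

[9] F. T. Arecchi and E. Courtens, Phys. Rev. A **2**, 1730 (1970).

[10] H. Shim, L. Fan, S. G. Johnson, and O. D. Miller, arXiv:1805.02140; O. D. Miller and F. Monticone, arXiv:2605.24738.

[11] M. B. Plenio, S. F. Huelga, A. Beige, and P. L. Knight, Phys. Rev. A **59**, 2468 (1999).

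[12] H. Jiang, C. Barahona-Pascual, and J. J. García-Ripoll, arXiv:2603.19064.

[13] P. W. Milonni and P. L. Knight, Phys. Rev. A **10**, 1096 (1974).

[14] C. Villani, *Topics in Optimal Transportation* (AMS, Providence, 2003), Chap. 1.

[15] M. G. Krein, Dokl. Akad. Nauk SSSR **26**, 17 (1940).

[16] U. Grenander, Ark. Mat. **1**, 195 (1950).

[17] G. J. van der Maas, J. Appl. Phys. **25**, 121 (1954).

[18] E. A. Gislason, N. H. Sabelli, and J. W. Wood, Phys. Rev. A **31**, 2078 (1985).

[19] G. Bouchitté and G. Buttazzo, J. Eur. Math. Soc. **3**, 139 (2001).
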